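\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pf}{\medskip\noindent{\em Proof.\ \ }}
\newcommand{\eop}{\hfill $\Box$ \par\medskip}

\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}

\title{\bf A Contour Proof of the Zagier Identity\\ for Multiple Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiple zeta value $\z(3,1,\ldots,3,1)$ of depth $2n$ equals
$2\pi^{4n}/(4n+2)!$, as Zagier conjectured and Borwein, Bradley, Broadhurst
and Lison\v ek proved. We obtain this identity by deforming a path of
integration. A certain sum of four iterated integrals from $z$ to $1-z$ does
not depend on $z$. Near infinity it yields the volume of a simplex, and near
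the origin it yields the zeta value. No shuffle product, generating function
or previously known evaluation is needed. The same argument proves the cyclic
insertion identity, which includes the ``dressed with~2'' identity.
\end{abstract}

\section{Introduction}
\label{sec-intro}

For positive integers $s_1,\ldots,s_k$ with $s_1\ge2$, the
{\em multiple zeta value (MZV)} of depth $k$ is the number
\[
\z(s_1,\ldots,s_k):=\sum_{n_1>\cdots>n_k>0}
\frac{1}{n_1^{s_1}\cdots n_k^{s_k}}.
\]
Write $\{X\}^n$ for the string $X$ repeated $n$ times. Our subject is the
identity
\begin{equation}
\label{zagier}
\z(\{3,1\}^n)=\frac{2\pi^{4n}}{(4n+2)!},
\end{equation}
conjectured by Zagier \cite{Zag}.

Borwein, Bradley, Broadhurst and Lison\v ek published two proofs. In
\cite{BBBLa} a generating function is factored into two hypergeometric
series, which are then summed by Gauss's theorem. In \cite{BBBL} a shuffle
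identity expresses $\z(\{3,1\}^n)$ through products of the values
$\z(\{2\}^r)$. Waldschmidt's derivation of that shuffle identity from a finite
automaton (see \cite{KSU}) gives the shortest earlier proof known to us.
One can also reduce (\ref{zagier}) to the evaluation of $\z(\{4\}^n)$, as in
\cite{Ba,FLY}, or to that of $\z(\{2\}^{2n})$, as in \cite{HS1}. All these
routes have two stages. The MZV is first related to other special values, and
these are then evaluated by Euler's sine product or the equivalent reflection
formula for the gamma function.

The proof below has one stage. The number $\pi^{4n+2}/(4n+2)!$ is the volume
of a simplex, and we reach it from the integral for $\z(\{3,1\}^n)$ by moving
the path of integration. The analytic input is Cauchy's theorem, and the only
algebraic step is the cancellation in a telescoping sum of four terms. The sine
product is not used; it comes out as a case of Theorem~\ref{thm-cyclic}.

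The closest earlier work is that of Hirose and Sato \cite{HS2}. The sums of
rotated words in Section~\ref{sec-inv} are their iterated integrals on
$g$-loops for $g(z)=1-z$, and the differentiation in
Proposition~\ref{prop-inv} occurs in the proof of their Lemma~2.1, on the way
to a generalization of the cyclic sum formula. Their Proposition~3.1 evaluates
the untwisted sums around infinity. Behind all this is the classical invariance
of the trace of a holonomy under free homotopy, and our contour is essentially
that of Drinfeld's hexagon relation \cite{Dr}. What we add is the observation
that two evaluations of one twisted sum give (\ref{zagier}) and its cyclic
generalization directly.

Section~\ref{sec-int} contains the facts about iterated integrals that we use,
and Section~\ref{sec-inv} the deformation argument. In
Section~\ref{sec-proof} we deduce (\ref{zagier}). Finally, in
Section~\ref{sec-cyclic} we apply the same argument to other words. This gives
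the second theorem of \cite{BBBL} and, with no extra effort, the cyclic
insertion identity conjectured there and first proved in \cite{HS1}.

\section{Iterated Integrals along Complex Paths}
\label{sec-int}

We work with words in the two letters
\[
A:=\frac{dz}{z},\qquad B:=\frac{dz}{z-1}.
\]
The sign of $B$ is chosen so that the substitution $z\mapsto1-z$ interchanges
$A$ and~$B$. A {\em path} is a piecewise smooth map
$\gamma:[0,1]\to\C\setminus\{0,1\}$. The integral of a word
$\omega_1\cdots\omega_k$ along $\gamma$ is
\[
\int_\gamma\omega_1\cdots\omega_k:=
\int_{1>t_1>\cdots>t_k>0}\omega_1(\gamma(t_1))\cdots\omega_k(\gamma(t_k)),
\]
and the empty word has integral $1$. We recall two standard facts
\cite{Chen,Zag}, with their proofs.

First, the integral is unchanged by homotopies fixing the initial point $a$
and the final point $b$ of $\gamma$, and when these points move we have
\begin{equation}
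\label{diff}
d\int_\gamma\omega_1\cdots\omega_k
=\omega_1(b)\int_\gamma\omega_2\cdots\omega_k
-\omega_k(a)\int_\gamma\omega_1\cdots\omega_{k-1}.
\end{equation}
Indeed, as a function of $b$ the integral is obtained by taking $k$ successive
primitives, and by Cauchy's theorem these are well defined on the universal
cover of $\C\setminus\{0,1\}$. This gives the homotopy invariance and the first
term. The second term follows because reversing the path reverses the word and
multiplies the integral by $(-1)^k$.

Second, for $0<\e<1/2$ let $\sigma$ be the segment from $\e$ to $1-\e$. Then
for $s_1\ge2$,
\begin{equation}
\label{rep}
\lim_{\e\to0}\int_\sigma A^{s_1-1}B\cdots A^{s_k-1}B
=(-1)^k\z(s_1,\ldots,s_k).
\end{equation}
This is Kontsevich's integral representation. Since the integrand has constant
sign, we may put $\e=0$, expand each $B$ as $-\sum_{m\ge1}z^{m-1}\,dz$, and
integrate term by term, which produces the defining series.

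Now let $\lambda$ be the path that starts at $\e$, runs once counterclockwise
around the circle $|z|=\e$, and then follows $\sigma$.

\begin{Lem}
\label{lem-loop}
For any word $w$ we have, as $\e\to0$,
\[
\int_\lambda w=\sum_{w=uA^k}\frac{(2\pi i)^k}{k!}\int_\sigma u+o(1),
\]
where the sum is over all factorizations $w=uA^k$ with $k\ge0$.
\end{Lem}

\pf Let $\kappa$ be the circle. Splitting the domain of integration according
to how many of the points lie on $\kappa$ gives
$\int_\lambda w=\sum_{w=uv}\int_\sigma u\int_\kappa v$.
On $\kappa$ we have $z=\e e^{i\theta}$, so $A=i\,d\theta$ and
$B=O(\e)\,d\theta$. Hence $\int_\kappa A^k=(2\pi i)^k/k!$, while
$\int_\kappa v=O(\e)$ if $v$ contains a $B$. The terms of the latter kind tend
to zero, since $|\int_\sigma u|\le(\log(1/\e))^{\ell}$ for a word $u$ of
length~$\ell$.
\eop

\section{An Invariant of Paths from $z$ to $1-z$}
\label{sec-inv}

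\begin{Def}
\label{def-anti}
Let $N\ge1$. A sequence $(\omega_j)_{j\in\Z}$ of letters $A$, $B$ is
{\em $N$-antiperiodic} if $\omega_{j+N}\ne\omega_j$ for all $j$. Given such a
sequence and a period $p$ of it (for instance $p=2N$), we put
\[
w_j:=\omega_j\omega_{j+1}\cdots\omega_{j+N-1},
\qquad P:=w_1+\cdots+w_p .
\]
\end{Def}

The integral of $P$ is understood as the sum of the integrals of its words.
Call a path {\em balanced} if it leads from some point $z$ to the point $1-z$.
Both $\sigma$ and $\lambda$ are balanced.

\begin{Prop}
\label{prop-inv}
The integral $\int_\gamma P$ stays constant when $\gamma$ is deformed
continuously through balanced paths.
\end{Prop}

\pf By antiperiodicity, $\omega_j(1-z)=\omega_{j+N}(z)$. Thus (\ref{diff}),
with $a=z$ and $b=1-z$, reads
\[
d\int_\gamma w_j
=\omega_{j+N}(z)\int_\gamma\omega_{j+1}\cdots\omega_{j+N-1}
-\omega_{j+N-1}(z)\int_\gamma\omega_j\cdots\omega_{j+N-2}.
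\]
The first product on the right is the second with $j+1$ in place of $j$, so
the sum over a period is zero.
\eop

\begin{Cor}
\label{cor-values}
For $0<\e<1/2$ we have
\[
\int_\sigma P=0
\qquad\mbox{and}\qquad
\int_\lambda P=p\,\frac{(\pi i)^N}{N!}.
\]
\end{Cor}

\pf The segment $\sigma$ shrinks through balanced segments to the point $1/2$,
which gives the first equation.

For the second, let the initial point $z$ of $\lambda$ advance along the upper
half of the circle, from $\e$ to $-\e$. Erase the arc that it covers, and
prolong the other end of the path by the arc traced by $1-z$, which passes
below the point~$1$. We arrive at a path from $-\e$ to $1+\e$ inside the simply
connected set $\{\operatorname{Im}z\le0\}\setminus\{0,1\}$. It can therefore be
deformed into the half circle
\[
z=\tfrac12+Re^{i\theta},\qquad\pi\le\theta\le2\pi,
\]
first with $R=\frac12+\e$ and then with any larger $R$. All these paths are
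balanced. As $R\to\infty$, both $A$ and $B$ tend uniformly to $i\,d\theta$. So
the integral of each of the $p$ words of $P$ tends to
\[
i^N\int_{2\pi>\theta_1>\cdots>\theta_N>\pi}d\theta_1\cdots d\theta_N
=\frac{(\pi i)^N}{N!},
\]
and Proposition~\ref{prop-inv} gives the second equation.
\eop

\section{Proof of the Zagier Identity}
\label{sec-proof}

\begin{Thm}
\label{thm-zagier}
{\bf (The Zagier Identity)}
If $n\ge1$, then
\[
\z(\{3,1\}^n)=\frac{2\pi^{4n}}{(4n+2)!}.
\]
\end{Thm}

\pf The sequence $\cdots AABBAABB\cdots$ has period $p=4$ and is
$N$-antiperiodic for $N=4n+2$. Here
\[
P=(AABB)^nAA+(ABBA)^nAB+(BBAA)^nBB+(BAAB)^nBA .
\]
Apply Lemma~\ref{lem-loop} to these four words and take real parts. The terms
with $k=0$ add up to $\int_\sigma P=0$. Those with $k=1$ are purely imaginary,
because integrals along $\sigma$ are real. The only other term comes from the
first word, with $k=2$. By Corollary~\ref{cor-values}, therefore,
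\[
4\,\frac{(\pi i)^{4n+2}}{(4n+2)!}
=\frac{(2\pi i)^2}{2}\int_\sigma(AABB)^n+o(1).
\]
By (\ref{rep}), the integral on the right tends to $\z(\{3,1\}^n)$ as
$\e\to0$. It remains to divide by $-2\pi^2$.
\eop

\section{The Cyclic Generalization of the Zagier\\ Identity}
\label{sec-cyclic}

Following \cite{BBBL}, for non-negative integers $m_0,\ldots,m_{2n}$ let
\[
Z(m_0,\ldots,m_{2n}):=
\z(\{2\}^{m_0},3,\{2\}^{m_1},1,\{2\}^{m_2},\ldots,
3,\{2\}^{m_{2n-1}},1,\{2\}^{m_{2n}}),
\]
with the value $1$ for an empty argument string. The next statement is
Conjecture~1 of \cite{BBBL}. Hirose and Sato \cite{HS1} proved it, in a
stronger motivic form, as a consequence of their block shuffle identities.
In writing down the relevant words we use Charlton's decomposition into
alternating blocks \cite{Ch}.

\begin{Thm}
\label{thm-cyclic}
{\bf (Cyclic Insertion)}
Let $n\ge0$ and $M:=m_0+\cdots+m_{2n}$, and read the subscripts of $m$ modulo
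$2n+1$. Then
\begin{equation}
\label{cyclic}
\sum_{r=0}^{2n}Z(m_r,m_{r+1},\ldots,m_{r+2n})
=\frac{\pi^{4n+2M}}{(4n+2M+1)!}.
\end{equation}
\end{Thm}

\pf For $r\in\Z$ put $K_r:=(BA)^{m_r+1}$ if $r$ is even, and
$K_r:=(AB)^{m_r+1}$ if $r$ is odd. Any $2n+1$ consecutive blocks $K_r$ have
total length $N:=4n+2M+2$, and $K_{r+2n+1}$ is $K_r$ with its letters
interchanged. So the sequence of letters $\cdots K_{-1}K_0K_1\cdots$ is
$N$-antiperiodic. We take the period $p=2N$, which comprises $4n+2$ blocks.

The word that represents $Z(m_r,\ldots,m_{r+2n})$ in (\ref{rep}) is
\[
U_r:=(AB)^{m_r}\,A^2B\,(AB)^{m_{r+1}}\,B\,(AB)^{m_{r+2}}\cdots
B\,(AB)^{m_{r+2n}},
\]
and for even $r$ regrouping the letters gives
$BU_rA=K_rK_{r+1}\cdots K_{r+2n}$.
In our sequence $AAA$ never occurs, and $AA$ occurs exactly where a block of
even index meets the next block. The words of $P$ that end in $AA$ are
therefore the words $U_rAA$, one for each of $r=0,2,\ldots,4n$. Taking real
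parts in Lemma~\ref{lem-loop} and using Corollary~\ref{cor-values} as before,
we get
\[
2N\,\frac{(\pi i)^N}{N!}
=\frac{(2\pi i)^2}{2}\sum_{r=0,2,\ldots,4n}\int_\sigma U_r+o(1).
\]
These values of $r$ represent each residue modulo $2n+1$ once, and each MZV
involved has depth $2n+M$. By (\ref{rep}), the sum tends to $(-1)^M$ times the
left-hand side of (\ref{cyclic}). By the last display, it also tends to
$(\pi i)^{N-2}/(N-1)!$, which is $(-1)^M$ times the right-hand side.
\eop

For $M=1$, the left-hand side of (\ref{cyclic}) runs over the $2n+1$ ways of
inserting one~$2$ into $\{3,1\}^n$, and the right-hand side is
$\pi^{4n+2}/(4n+3)!$. This is the ``dressed with~2'' identity, Theorem~2 of
\cite{BBBL}.

\medskip
{\em Remark.} For $n=0$, (\ref{cyclic}) says that
$\z(\{2\}^M)=\pi^{2M}/(2M+1)!$. Multiplying by $(-x^2)^M$ and summing over $M$
gives
\[
\prod_{m\ge1}\left(1-\frac{x^2}{m^2}\right)=\frac{\sin\pi x}{\pi x},
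\]
the formula on which the earlier proofs of (\ref{zagier}) rely.

\end{document}
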